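\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\EP}{{\scriptscriptstyle\mathrm{EP}}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{When the geometric phase around an exceptional point is topological}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A double cycle around an exceptional point (EP) gives the geometric phase $\pi$ if the Hamiltonian is symmetric or has dimension 2. In other systems the phase usually depends on the cycle. We find the necessary and sufficient condition for this dependence to be absent, for matrix Hamiltonians of any dimension that are polynomial in the parameters and satisfy an explicit generic regularity condition. The phase is $\pi$ for all small cycles around a single EP if and only if the traceless part of the Hamiltonian is, in one fixed basis and for all parameter values, symmetric or infinitesimally symplectic. The proof rests on an inverse theorem: the energy levels and the Berry curvature determine such a Hamiltonian up to a constant similarity. EPs of higher order are treated as well. A five-level Hamiltonian that has neither symmetry, but whose phase is exactly $\pi$, shows that regularity cannot be omitted.
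\end{abstract}

\maketitle

Open quantum systems and wave systems with loss or gain are described by non-Hermitian Hamiltonians. Their typical degeneracy is the exceptional point (EP), where two levels merge and are left with one eigenvector. A cycle around an EP in parameter space exchanges the two states. A second cycle restores each of them up to a factor, whose geometric part is the complex version~\cite{GW} of the Berry phase~\cite{Berry}. In two-level models this factor is $-1$~\cite{Heiss}, and the sign change has been observed in microwave cavities~\cite{Dembowski}.

Mailybaev, Kirillov, and Seyranian~\cite{MKS} studied this phase in arbitrary dimension. They proved that it equals $\pi$ for symmetric Hamiltonians and for all $2\times2$ Hamiltonians. For other systems they found a correction quadratic in the size of the cycle, leaving triple degeneracies open. Later work dealt with three coalescing levels~\cite{EP3}, cycles around several EPs~\cite{Ryu}, and the description of the phase as a holonomy over the Riemann surface of the energy~\cite{Holonomy}. Dieci and Pugliese~\cite{DP} recently gave a rigorous analysis of the accumulated phases and of their behavior for shrinking cycles.

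These results give sufficient conditions for the phase to be topological, that is, independent of the shape of the cycle. To our knowledge, no converse has been established. The quadratic correction cannot provide one, since it may vanish while higher terms do not. The difficulty is that the phase near one EP is local information about two levels, whereas a symmetry is a property of all the levels at all parameter values.

In this paper, we prove the converse for Hamiltonians that are polynomial in the parameters and regular in a sense defined below. Exactly two classes have a topological phase: the symmetric class and the symplectic class. The $2\times2$ case of~\cite{MKS} is the lowest member of the second one. We obtain this from a more general result, that the levels and the Berry curvature determine the Hamiltonian. We also extend the quadratic correction and the symmetry criterion to EPs of any order, and construct an irregular Hamiltonian whose phase is topological without either symmetry.

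Let $H(X)$ be a complex $N\times N$ matrix depending smoothly on $m\ge2$ real parameters. Adding a multiple of the identity $I$ does not change the eigenvectors, so we assume $\tr H=0$. We write $r_n$ for the right eigenvector (a column) and $l_n$ for the left eigenvector (a row) of a level $E_n$. Consider a cycle $C$ bounding a disc $\Sigma$, and a group of $k$ levels separated from the rest of the spectrum on $\Sigma$. Inside $\Sigma$ the levels of the group may be degenerate in any way. On $C$ they are assumed to be simple and to be permuted cyclically by one turn. Each state returns after $k$ turns with the geometric phase~\cite{GW,MKS}
\begin{equation}
\label{phase}
\gamma=i\oint_{kC}\frac{l_n\,dr_n}{l_nr_n},
\end{equation}
defined modulo $2\pi$. Our main concern is $k=2$. We call $X_\EP$ an \emph{ordinary} EP if $H(X_\EP)$ has a double eigenvalue $E_1=E_2$ with one eigenvector, its other eigenvalues are simple, and the real and imaginary parts of $p=(E_1-E_2)^2$ have independent gradients. Such points form a smooth set of codimension 2.

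First, we write $\gamma$ as a flux, by the standard device of taking the determinant of a non-Abelian holonomy~\cite{WZ}; compare~\cite{MKS} for $k=2$ and~\cite{DP} for $k=N$. The spectral projector $P$ of the group is smooth on $\Sigma$. Write $P=UV$, where $U$ and $V$ are smooth $N\times k$ and $k\times N$ matrices with $VU=I$. On $C$, the values of $r_n$ on the $k$ successive turns are the columns of a matrix $UZ$, and the normalized left eigenvectors are the rows of $Z^{-1}V$. Hence
\[
\gamma=i\oint_C d\ln\det Z+i\oint_C\tr(V\,dU).
\]
One turn permutes the columns of $Z$ cyclically and multiplies $\det Z$ by $(-1)^{k-1}$. Further, $V\,dP=dV(I-P)$ and $dP\,U=(I-P)dU$, while $\tr(dV\,P\wedge dU)=-\tr(V\,dU\wedge V\,dU)=0$. Thus $d\tr(V\,dU)=\tr(P\,dP\wedge dP)$, and the Stokes theorem gives
\begin{equation}
\label{flux}
\gamma=(k-1)\pi+i\int_\Sigma\Omega,\qquad
\Omega=\tr(P\,dP\wedge dP).
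\end{equation}
For one simple level we denote this form by $\Omega_n=d(l_n\,dr_n/l_nr_n)$ and call it the curvature of the level. Where the levels of the group are simple, $\Omega$ is the sum of their curvatures. The form $\Omega$ is unchanged by a constant similarity and changes sign when $P$ is transposed.

Suppose that there is a constant invertible matrix $G$ such that, for all $X$,
\begin{equation}
\label{sym}
\big(GH(X)\big)^T=GH(X),\quad G^T=sG,\quad s=\pm1.
\end{equation}
For $s=1$, factoring $G=O^TO$ shows that $OHO^{-1}$ is symmetric. For $s=-1$, the dimension is even and $H$ belongs to the symplectic Lie algebra of the form $G$. These are two of the transposition symmetries of non-Hermitian systems~\cite{Kawabata}, here acting at fixed $X$. In both cases $H^T=sGHG^{-1}$. Therefore $P^T=GPG^{-1}$ for every group of levels invariant under $E\to sE$. For such a group $\Omega=-\Omega=0$, and $\gamma=(k-1)\pi$ exactly.

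The pair of levels meeting at an ordinary EP is always invariant. Indeed, for $s=-1$ the spectrum is symmetric about zero, so the only double eigenvalue is zero and the pair is $\pm E$. Thus (\ref{sym}) implies $\gamma=\pi$ around every ordinary EP. Any traceless $2\times2$ matrix satisfies (\ref{sym}) with
$G=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
which explains the special role of dimension 2.

Without a symmetry, (\ref{flux}) gives the leading correction at a degeneracy of any order and Jordan structure. Let the $k$ levels coincide at $X_\EP$ with energy $E_\EP$. At this point put $D=(H-E_\EP)P$, with the convention $D^0=P$. Let $R$ be the inverse of $H-E_\EP$ on the range of $I-P$, extended by zero on the range of $P$. Differentiating $[H,P]=0$, we find that $Y=(I-P)\,dP\,P$ obeys $(H-E_\EP)Y-YD=-(I-P)\,dH\,P$. A similar equation holds for $Y'=P\,dP\,(I-P)$. Since $D^k=0$, their solutions are
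\[
Y=-\sum_{j=0}^{k-1}R^{j+1}dH\,D^j,\quad
Y'=-\sum_{j=0}^{k-1}D^jdH\,R^{j+1},
\]
and $\Omega=\tr(Y'\wedge Y)$. For the cycle $X_\EP+\varepsilon\widehat X(t)$ this yields $\gamma=(k-1)\pi+ia\varepsilon^2+O(\varepsilon^3)$ with
\begin{equation}
\label{area}
a=\sum_{j=0}^{k-1}(j+1)\oint\tr\big(D^jH_1R^{j+2}\,dH_1\big),
\end{equation}
where $H_1=\sum_b\widehat X_b\,\partial H/\partial X_b$. For $k=2$ this is the coefficient found in~\cite{MKS}. For $k=3$ it shows that the correction is finite at a triple degeneracy, provided that the cycle permutes all three levels.

Now we turn to the converse. Let $H(X)$ be a polynomial of degree $q\ge1$. We allow complex parameters and include the points at infinity by passing to the homogeneous matrix $y_0^qH(y_1/y_0,\ldots,y_m/y_0)$. Its restriction to a projective plane is a matrix $A(y)$ of forms of degree $q$ in $y\in\mathbb C^3$. For $m=2$ there is only one plane. We call $A$ \emph{regular} if there are no nonzero $y$, $l$, $r$ and no $E$ such that
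\begin{equation}
\label{reg}
\begin{gathered}
A(y)r=Er,\qquad lA(y)=El,\\
lr=0,\qquad l\,\frac{\partial A}{\partial y_b}\,r=0\quad(b=0,1,2).
\end{gathered}
\end{equation}
We call $H$ regular if this holds on at least one plane. At an EP, the last three matrix elements are the coefficients of the linear function that governs the square-root splitting of the levels. So regularity is the usual assumption that this function is nonzero, imposed at all complex degeneracies.

The first line of (\ref{reg}) is equivalent to $[A,rl]=0$. The equations are then homogeneous in each of $y$, $l$, $r$. By elimination theory~\cite{Harris}, the irregular families form an algebraic subset of the space of coefficients. In particular, regularity survives small perturbations, and it holds on almost every plane if it holds on one.

This subset is proper even within each of the classes (\ref{sym}). To see this, write $A=G^{-1}B$ with an arbitrary symmetric $B$ (the trace does not affect regularity), and put $l=\tilde r^TG$. If $\tilde r$ and $r$ are independent, the data $(y,E,l,r)$ with $lr=0$ depend on $2N$ parameters, up to scaling. For fixed data, (\ref{reg}) imposes $2N-1$ conditions on the value of $B$ and two more on its derivatives. If $\tilde r$ is proportional to $r$, then $r^TGr=0$ for $s=1$ and $E=0$ for $s=-1$. This leaves $N+1$ parameters against $N+2$ conditions. Hence almost all symmetric, almost all symplectic, and almost all unrestricted Hamiltonians of a given degree are regular.

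Our main result is the following. \emph{Let $H(X)$ be a regular polynomial Hamiltonian with $\tr H=0$ and an ordinary EP. The geometric phase equals $\pi$ for all sufficiently small double cycles around this EP if and only if (\ref{sym}) holds for some constant invertible $G$.}

Only necessity remains to be proved. We begin with the spectral surface $S$ of a regular family $A$, defined by
\begin{equation}
\label{surf}
f(E,y)=\det\big(EI-A(y)\big)=0,\qquad y\ne0,
\end{equation}
where $(E,y)$ is identified with $(c^qE,cy)$ for $c\ne0$. It is a compact $N$-sheeted branched covering of $\mathbb{CP}^2$. Locally we set one $y_b$ equal to 1, so that $M=EI-A$ depends on three coordinates. By Euler's identity, regularity means that $l\,dM\,r\ne0$ for all nonzero left and right null vectors of $M$.

If the kernel of $M$ is one-dimensional, $df$ is a nonzero multiple of $l\,dM\,r$. Then $S$ is smooth, and $l$ and $r$ can be chosen locally as nonvanishing holomorphic functions on $S$. A kernel of dimension $\rho\ge3$ is impossible, because three bilinear equations on $\mathbb{CP}^{\rho-1}\times\mathbb{CP}^{\rho-1}$ then have a solution.

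Suppose that the kernel is two-dimensional. Multiplication on both sides by invertible holomorphic matrices reduces $M$ to $\operatorname{diag}(W,I)$, where the $2\times2$ block $W$ vanishes at the given point. The four differentials $dW_{ij}$ at this point obey a relation $\tr(K\,dW)=0$ with $K\neq0$. Regularity excludes $K$ of rank one. So $K$ is invertible, and it is unique up to a factor, since any two-dimensional space of $2\times2$ matrices contains a nonzero singular matrix. After multiplying $W$ by a constant matrix, the only relation is $dW_{12}=dW_{21}$. Thus $W_{11}$, $W_{12}$, $W_{22}$ are local coordinates, and
\[
W_{21}-W_{12}=\alpha_1W_{11}+\alpha_2W_{12}+\alpha_3W_{22}
\]
with holomorphic $\alpha_j$ vanishing at the point. Left multiplication by
$\left(\begin{smallmatrix}1+\alpha_2&\alpha_3\\-\alpha_1&1\end{smallmatrix}\right)$
makes $W$ symmetric and preserves its linear part. In the resulting coordinates $S$ is the cone $W_{11}W_{22}=W_{12}^2$, doubly covered by
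\begin{equation}
\label{cone}
(W_{11},W_{12},W_{22})=(\xi^2,\xi\eta,\eta^2).
\end{equation}
The cone without its vertex has fundamental group $\mathbb Z_2$. The null vector $(\eta,-\xi)^T$ of $W$ gives a holomorphic eigenvector $r$ that changes sign along the noncontractible loop.

Hence the singularities of $S$ are finitely many conical points. It follows that $f$ is irreducible, because two factors would vanish together on a curve of singular points. Consequently, the part of $S$ where the level is simple is connected, and any level can be continued analytically into any other.

Moreover, $S$ is simply connected. By the Lefschetz theorem, a surface in $\mathbb{CP}^3$ given by one homogeneous equation is simply connected, whatever its singularities~\cite{Milnor}. Apply this to the surface $f(\zeta^q,y)=0$, which maps onto $S$ by $E=\zeta^q$. A point of $S$ with $E=0$ has a single preimage. Every loop based at this point therefore lifts to a closed loop, by a continuous choice of the root $\zeta$, and so is contractible.

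We can now prove the inverse theorem. \emph{If two regular families $A$ and $A'$ have the same characteristic polynomial, and the curvatures of one common level coincide on an open set, then $A'=GAG^{-1}$ with a constant $G$.} The reconstruction of a matrix family from its eigenvector bundle is classical in the theory of determinantal hypersurfaces, as is the relation between symmetric families and conical points~\cite{Det}. What has to be shown is that the curvature fixes this bundle, although the Berry connection is singular at every EP.

Choose local holomorphic eigenvectors of the two families on $S$, and consider
\begin{equation}
\label{theta}
\theta=\frac{l'\,dr'}{l'r'}-\frac{l\,dr}{lr}.
\end{equation}
By analytic continuation, $d\theta=0$ wherever the level is simple. We claim that $\theta$ is holomorphic at all smooth points of $S$.

Take a point of the curve $f=\partial f/\partial E=0$. Excluding finitely many points, we can choose local parameters $(z,t)$ such that this curve is $z=0$, $E=E_0(t)$, and the root $E_0(t)$ has constant multiplicity $\nu\ge2$. Smoothness of $S$ gives $\partial f/\partial z\ne0$. On $S$, therefore, $z$ equals $(E-E_0)^\nu$ times a nonvanishing function. Thus $S$ has local coordinates $(w,t)$ with $z=w^\nu$ and $\partial E/\partial w\ne0$. At fixed $t$, the eigenvalue equations at two points $w$ and $v$ give
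\[
l(w)\big[A(w^\nu)-A(v^\nu)\big]r(v)=\big[E(w)-E(v)\big]\,l(w)r(v).
\]
Since $l(\partial A/\partial z)r$ is a nonzero multiple of $\partial f/\partial z$, we obtain
\begin{equation}
\label{overlap}
l(w)r(v)=\frac{w^\nu-v^\nu}{w-v}\,u(w,v,t)
\end{equation}
with $u$ holomorphic and nonvanishing. The value and the logarithmic $v$ derivative of (\ref{overlap}) at $v=w$ are
\begin{equation}
\label{pole}
lr=\nu w^{\nu-1}u,\qquad
\frac{l\,\partial_wr}{lr}=\frac{\nu-1}{2w}+\frac{\partial_vu}{u}.
\end{equation}
The pole is the same for both families. Hence, in $\theta=\theta_w\,dw+\theta_t\,dt$, the coefficient $\theta_w$ is holomorphic. The equation $\partial_w\theta_t=\partial_t\theta_w$ then rules out negative powers of $w$ in $\theta_t$. Finally, $\theta$ extends to the excluded smooth points by the Hartogs theorem, according to which a holomorphic function of two variables has no isolated singularities. This proves the claim.

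Near a smooth point we now have $\theta=d\varphi$. Near a conical point, choose $r$ and $r'$ as described after (\ref{cone}). Both change sign along the noncontractible loop, so $\theta$ is single-valued on the punctured cone. Its period vanishes, since the loop taken twice is contractible. Again $\theta=d\varphi$ with single-valued $\varphi$.

In either case, replacing $r'$ by $e^{-\varphi}r'$ makes $\theta=0$. The linear map $g:r\mapsto r'$ between the two eigenlines is then single-valued near the point (punctured, if the point is conical). The condition $\theta=0$ determines $g$ up to a constant factor. These local maps can therefore be continued uniquely along all paths in $S$, including paths through conical points. As $S$ is simply connected, they combine into one map $g$ defined on all of $S$ except the conical points.

For $y$ with simple spectrum, put
\begin{equation}
\label{G}
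G(y)=\sum_{n=1}^N\frac{(gr_n)\,l_n}{l_nr_n}.
\end{equation}
This matrix is single-valued and holomorphic. It sends an eigenbasis of $A$ to the corresponding eigenbasis of $A'$, so it is invertible and $GA=A'G$. By (\ref{pole}), the $\nu$ sheets that meet at $z=0$ contribute the sum of $h(w,t)/w^{\nu-1}$ over the roots of $w^\nu=z$, with $h$ holomorphic. Only powers of $w$ divisible by $\nu$ survive this summation, and no negative power of that kind is present. Hence $G$ is holomorphic outside a finite set, and by the Hartogs theorem on all of $\mathbb{CP}^2$. A holomorphic function on $\mathbb{CP}^2$ is constant, and the inverse theorem follows.

Return to the main result, and assume that $\gamma=\pi$ for all small cycles around an ordinary EP. A cycle can be deformed so as to sweep any small surface element near $X_\EP$ and off the EP set. By (\ref{flux}) and continuity, $\Omega=0$ in a real neighborhood of $X_\EP$. Since $P$ is analytic,
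\begin{equation}
\label{pair}
\Omega_1+\Omega_2=0
\end{equation}
in a complex neighborhood too. Take a regular plane that crosses the set $p=0$ transversally in this neighborhood. Let $\Gamma$ be the group of permutations of the levels produced by loops in the plane. It is transitive, and it contains the transposition $(12)$. Call the images of $\{1,2\}$ under $\Gamma$ \emph{pairs}. Every level belongs to a pair. For each pair $\{i,j\}$ the transposition $(ij)$ lies in $\Gamma$, and continuation of (\ref{pair}) gives $\Omega_i+\Omega_j=0$.

Suppose first that two pairs $\{i,j\}$ and $\{j,n\}$ overlap. The transposition $(jn)$ shows that $\{i,n\}$ is also a pair. The three relations force $\Omega_i=0$, so the curvatures of all levels vanish. In this case put $s=1$.

Otherwise the pairs are disjoint, $N$ is even, and each level $E$ has a unique partner $\widehat E$. The function $\widehat E$ is locally bounded on the hypersurface $f=0$ in $\mathbb C^4$, and holomorphic where the spectrum is simple. The singular set of this hypersurface has codimension at least 2 in it. Such a hypersurface is normal: a locally bounded function, holomorphic outside a proper analytic subset, is locally the restriction of a holomorphic function on $\mathbb C^4$~\cite{GR}. Expand this function at the origin. Under $(E,y)\to(c^qE,cy)$ the partner is multiplied by $c^q$, so only the terms of weight $q$ contribute:
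\[
\widehat E=\alpha E+\beta(y),\qquad\alpha=\mathrm{const}.
\]
Summing over all levels and using $\tr A=0$, we get $\beta=0$. The partner of $\widehat E$ is $E$, and $\widehat E\ne E$, so $\alpha=-1$. Thus the partners are $E$ and $-E$, and their curvatures are opposite. In this case put $s=-1$.

In both cases the regular family $A'=sA^T$ has the same levels as $A$. The curvature of its level $E$ is minus the curvature of the level $sE$ of $A$, and so equals the curvature of the level $E$ of $A$. The inverse theorem gives a constant invertible $G$ with
\begin{equation}
\label{inter}
GA=sA^TG
\end{equation}
on the chosen plane.

Next we pass from the plane to the whole parameter space. By the Bertini theorem~\cite{Harris}, $f$ remains irreducible on a generic line of a regular plane. The matrices on such a line have no common invariant subspace, so only scalars commute with all of them. Fix a generic line crossing $p=0$ transversally near $X_\EP$. For each sign $s$, there is at most one invertible solution $G_s$ of (\ref{inter}) on this line, up to a factor. Almost every point of the parameter space spans a regular plane with the line, and so satisfies (\ref{inter}) with $G_+$ or with $G_-$. Both conditions are polynomial, hence one of them holds identically: $GH=sH^TG$ for all $X$.

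The matrix $G^T$ solves the same equation, so $G^T=\pm G$. For $s=1$, the left eigenvector of a simple level is $(Gr)^T$. Then $r^TG^Tr\ne0$, and $G$ cannot be antisymmetric. For $s=-1$, the double eigenvalue at the EP is zero, and $GH(X_\EP)$ has odd rank $N-1$. A symmetric $G$ would make this matrix antisymmetric, and hence of even rank. In both cases $G^T=sG$, and $GH$ is symmetric. This is (\ref{sym}), and the proof is complete.

The argument also applies to other groups of levels. If the curvature of one simple level vanishes on an open set, the inverse theorem can be used directly with $A'=A^T$, on planes meeting the complex neighborhood of this set. Thus \emph{a regular polynomial Hamiltonian with one level of zero curvature is symmetric in a fixed basis.} If $H(X)$ is also Hermitian, then $G^\dagger G$ commutes with every $H(X)$ and is a scalar. After rescaling, $G=O^TO$ with unitary $O$, and $OHO^{-1}$ is real. For these Hermitian systems, zero Berry curvature is therefore equivalent to a time-reversal symmetry.

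For EPs of higher order, assume in addition that the discriminant of the homogeneous Hamiltonian has no repeated factor. On a generic line its zeros are simple, and each of them exchanges two levels. A transitive group generated by transpositions contains all permutations. So if the curvatures of $k<N$ levels add up to zero on an open set, the same holds for any $k$ levels. Comparing groups that differ in one level, we find that all curvatures are equal, and hence zero. Under this assumption, \emph{the phase around an EP of order $k<N$ equals $(k-1)\pi$ for all small cycles permuting the $k$ levels cyclically if and only if $H$ is symmetric in a fixed basis.} Here such cycles are assumed to exist. For $k=N$ the phase is always $(N-1)\pi$, since $P=I$.

Regularity cannot be dropped from the main result. A simple exception is any $H$ that depends analytically on the single combination $X_1+iX_2$, for which $dP\wedge dP=0$. There are also exceptions that do not reduce to one complex parameter. Fix a $5\times5$ matrix $Q$, and for diagonal matrices $x$ put $L(x)=[x,Q]$. Consider the traceless part of
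\begin{equation}
\label{ex}
H(X)=L(x_*)^{-1}L\big(x^{(0)}+X_1x^{(1)}+X_2x^{(2)}\big),
\end{equation}
where $x_*$ and $x^{(j)}$ are complex diagonal matrices and $L(x_*)$ is invertible. We show that all its levels have zero curvature.

Let $K=L(x)^{-1}$, and define an alternating trilinear form on the five-dimensional space of diagonal matrices:
\[
T(a,b,c)=\tr\big(KL(a)\,[KL(b),KL(c)]\big).
\]
It clearly vanishes for $a=I$ and for $a=x$. For $a=x^2$, use $L(x^2)=xL(x)+L(x)x$ and the identity $[a,L(b)]=[b,L(a)]$, valid for all diagonal $a$ and $b$:
\begin{align*}
T(x^2,b,c)&=\tr\big([x,L(b)]KL(c)K\big)-(b\leftrightarrow c)\\
&=\tr\big(K[b,L(x)]KL(c)\big)-(b\leftrightarrow c)\\
&=\tr\big(K[b,L(c)]\big)-(b\leftrightarrow c)=0.
\end{align*}
For generic $x$ the matrices $I$, $x$, $x^2$ are independent. Then $T$ descends to a space of dimension 2, and so $T=0$ identically. In terms of the resolvent $\mathcal R=(EI-H)^{-1}$ of (\ref{ex}), this says that
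\[
\tr\big(\mathcal R\,[\mathcal R\,\partial_1H,\mathcal R\,\partial_2H]\big)=0.
\]
In the eigenbasis of $H$, the residue of the left side at $E=E_n$ is
\[
-2\sum_{j\ne n}\frac{(\partial_1H)_{nj}(\partial_2H)_{jn}-(\partial_2H)_{nj}(\partial_1H)_{jn}}{(E_n-E_j)^2},
\]
which is $-2\Omega_n(\partial_1,\partial_2)$. Hence every curvature vanishes, and $\gamma=\pi$ around every ordinary EP.

Now take $Q_{j,j+1}=1$, $Q_{j,j+2}=\kappa\ne0$, and all other entries zero, with indices modulo 5. If $x_j$ are the entries of $x$, then
\begin{equation}
\label{quintic}
\det L(x)=\prod_j(x_j-x_{j+1})+\kappa^5\prod_j(x_j-x_{j+2}).
\end{equation}
Taking $x$ modulo $I$, we get a quintic surface in $\mathbb{CP}^3$. For generic $\kappa$, the Bertini theorem confines its singular points to the lines on which both products vanish. At a generic point of such a line, either both products have simple zeros with independent differentials, or one has a simple zero and the other a double zero. Hence the singular points are isolated, and a generic plane section is a smooth curve. The tangents to this curve from a generic point $x_*$ of its plane are simple. Choose $x^{(0)}\neq x_*$ on one of them, and choose $x^{(1)}$, $x^{(2)}$ generically. Then $X=0$ is an ordinary EP, and $I$, $x_*$, $x^{(0)}$, $x^{(1)}$, $x^{(2)}$ span all diagonal matrices.

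This Hamiltonian does not satisfy (\ref{sym}). The case $s=-1$ is excluded because the dimension is odd. For $s=1$, the invertible matrix $J=GL(x_*)^{-1}$ would make $JL(x)$ symmetric for every diagonal $x$. With $e_j$ the unit vectors,
\[
L(e_je_j^T)=e_j(e_{j+1}+\kappa e_{j+2})^T-(e_{j-1}+\kappa e_{j-2})e_j^T.
\]
The row and column spaces of a symmetric matrix coincide. So both $Je_j$ and $J(e_{j-1}+\kappa e_{j-2})$ lie in the span of $e_j$ and $e_{j+1}+\kappa e_{j+2}$. Write $Je_j=a_je_j+b_j(e_{j+1}+\kappa e_{j+2})$. The components of the second vector along $e_{j-2}$ and $e_{j-1}$ then give $\kappa a_{j-2}=0$ and $a_{j-1}+\kappa b_{j-2}=0$ for all $j$. Thus $J=0$, a contradiction. The example is irregular because $L(e_je_j^T)$ has rank 2: the complex parameter plane contains five degeneracies with three eigenvectors each. We do not have a classification of the irregular Hamiltonians with a topological phase.

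For regular systems, the result means that the phase near one EP tests a symmetry of the whole Hamiltonian, including the levels far from the degeneracy. Suppose that the number of levels is odd, or that the EP energy differs from the mean of the spectrum. Then the phase can be topological only if the system is reciprocal, that is, symmetric in a fixed basis. The contributions of the other levels cannot cancel to all orders in any other way. In particular, if $\tr(H[\partial_1H,\partial_2H])\ne0$ at even one point of parameter space, the phase around every such EP depends on the cycle. Symplectic systems, in contrast, keep the phase $\pi$ at the center of the spectrum in every even dimension. Since slow evolution around an EP need not follow an eigenstate~\cite{BU}, these statements are best suited to experiments in which the eigenvectors are measured point by point along the cycle, as in microwave billiards with broken time-reversal invariance~\cite{Dietz}.

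\end{document}
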